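\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\pos}{pos}
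\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Schiffler's expansion formula over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Br\"ustle and Zhang identified the coefficients of Schiffler's expansion formula with Euler characteristics of quiver Grassmannians. We define a $q$-analogue of the formula in terms of broken $(\G,\g)$-paths, and prove that it counts the points of these Grassmannians over $\F_q$, for every triangulation and every curve of an unpunctured surface. More generally, all quiver Grassmannians over all string algebras have explicit counting polynomials. The same method shows that Hall polynomials exist for direct sums of string modules, and hence for all representation-finite string algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $(S,M)$ be a marked surface without punctures and let $\G$ be a triangulation of it. Each curve $\g\notin\G$ joining marked points defines a string module $M(\G,\g)$ over the Jacobian algebra $J(Q_\G,W_\G)$, see \cite{ABCP}. This paper is about the quiver Grassmannians $\Gr_\be(M(\G,\g))$, which parametrize the submodules of dimension vector $\be$.

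Schiffler and Thomas \cite{ST,S} expanded the cluster variables of $(S,M)$ as sums $E^\G_\g$ over complete $(\G,\g)$-paths. Br\"ustle and Zhang \cite{BZ} proved, for all curves, that
\begin{equation}\label{BZ}
E^\G_\g=\sum_\be \mu_\be(\G,\g)\,X^{\Ind_\G(\g)+B_\G\be}\,Y^\be ,
\end{equation}
where $\mu_\be(\G,\g)$ counts the submodules of dimension vector $\be$ spanned by standard basis vectors. By a theorem of Poettering \cite{P}, which extends work of Cerulli Irelli \cite{CI}, this number is the Euler characteristic of $\Gr_\be(M(\G,\g))$. Br\"ustle and Zhang deduced that $E^\G_\g$ specializes to Palu's cluster character \cite{Pa}.

This comparison has since been refined to an isomorphism of lattices \cite{CS}, and extended to laminations \cite{GLS} and to punctured surfaces \cite{GLW}. The invariant of the Grassmannians that enters these results is still the Euler characteristic. Huang's quantum expansion formula \cite{Hu} has been rewritten in module-theoretic terms by Xu and Yu \cite{XY,Y}, again as a sum over the submodules spanned by basis vectors.

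We count all submodules over a finite field. For an arbitrary representation the result need not be a polynomial in the size of the field, since every projective variety is a quiver Grassmannian \cite{Re}. It is known to be a polynomial for rigid representations of quivers without relations \cite{Q,CEFR}, for Dynkin quivers and indecomposable representations of affine quivers \cite{CEFR}, and for tree modules satisfying the hypotheses of \cite{L}. These results do not cover a general curve on a general surface.

We introduce \emph{broken $(\G,\g)$-paths}, in which the orientation of a crossed arc is chosen separately in the two adjacent triangles. Each has an explicit weight in $\Z[q]$. At $q=1$ the complete paths have weight $1$ and the others have weight $0$. Let $E^\G_\g(q)$ be the resulting weighted sum (Definition \ref{def-E}).

\begin{theorem}\label{A}
Let $\G$ be a triangulation of $(S,M)$ and $\g\notin\G$ a curve, possibly with self-intersections. Then $E^\G_\g(1)=E^\G_\g$, and for every prime power $q$
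$$E^\G_\g(q)=\sum_\be \bigl|\Gr_\be(M(\G,\g))(\F_q)\bigr|\;X^{\Ind_\G(\g)+B_\G\be}\,Y^\be .$$
\end{theorem}

In fact the broken paths index a partition of the Grassmannian, and the weight of each path is the number of points in its piece. This holds for direct sums of string modules over any string algebra (Theorem \ref{count}).

Closed curves give band modules, which depend on an invertible matrix $g$. The \emph{type} of $g$ records the degree of each irreducible factor of its characteristic polynomial, together with the sizes of the corresponding Jordan blocks. Theorem \ref{band} gives a formula for modules with band summands, with the following consequence.

\begin{theorem}\label{B}
Let $L$ be a finite-dimensional module over a string algebra over $\F_q$. The number of submodules of $L$ of dimension vector $\be$ is the value at $q$ of an explicit integer polynomial. This polynomial depends only on $\be$, the strings and bands of $L$, and the types of its band matrices. Over $\mathbb{C}$, the Hodge--Deligne polynomial of every quiver Grassmannian over a string algebra is a polynomial in $uv$.
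\end{theorem}

In particular, the equality $\mu_\be(\G,\g)=\chi(\Gr_\be(M(\G,\g)))$ is recovered from Theorem \ref{A} by setting $q=1$.

Finally, we count submodules by isomorphism class instead of dimension vector.

\begin{theorem}\label{C}
Let $L,L',L''$ be direct sums of string modules over a string algebra. There is a polynomial in $\Z[q]$ whose value at each prime power $q$ is the number of submodules $N\subseteq L$ over $\F_q$ with $N\cong L'$ and $L/N\cong L''$. In particular, every representation-finite string algebra has Hall polynomials.
\end{theorem}

The existence of Hall polynomials for representation-finite algebras is a problem that goes back to Ringel, who solved it for representation-directed algebras \cite{Ri}. Known cases close to Theorem \ref{C} include Nakayama algebras \cite{N}, affine quivers \cite{Hub}, and the gentle algebras $\Lambda(n-1,1,1)$ \cite{CY}.

All three theorems come from Lemma \ref{rigid}: if the basis of a module is suitably ordered on each side of each arc, then no triangular perturbation of the arrows changes the isomorphism class. Averaging over these perturbations makes the count local.

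Several ingredients are borrowed. The orders are built from the words that index the functorial filtrations in \cite{BR}, and overlaps of strings come from Crawley-Boevey's description of homomorphisms \cite{CB}. The local weights obey Deodhar's recursion \cite{D} for intersections of Schubert cells. Summing over triangular deformations of a curve is also the basis of Haiden's homomorphism from a Legendrian skein algebra to the Hall algebra of a Fukaya category \cite{Ha}.

Section 2 fixes notation for string algebras and surfaces. In Section 3 we define broken paths and $E^\G_\g(q)$, and in Section 4 we prove Theorem \ref{A}. Sections 5 and 6 treat band modules and Hall polynomials.

\section{String algebras}

\subsection{Definitions}
Let $A=kQ/\mathcal{I}$ be a finite-dimensional string algebra in the sense of \cite{BR}. The quiver $Q$ and the paths generating $\mathcal I$ are fixed, while the field $k$ varies.

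We use the sign functions of \cite[\S3]{BR} in the following form. Each vertex $i$ has two \emph{sides} $i^+$ and $i^-$. Each arrow $\alpha\colon i\to j$ leaves through a side $\sigma_\alpha$ of $i$ and enters through a side $\rho_\alpha$ of $j$. The maps $\alpha\mapsto\sigma_\alpha$ and $\alpha\mapsto\rho_\alpha$ are injective, and the path $\alpha$ followed by $\beta$ lies in $\mathcal I$ whenever $\rho_\alpha=\sigma_\beta$. The side opposite to $\sigma$ is written $\bar\sigma$.

Let $D$ be a finite quiver without loops, with a morphism to $Q$. We call its vertices \emph{nodes} and its arrows \emph{edges}, and write $D_i$ and $D_\alpha$ for the fibres over $i$ and $\alpha$. An edge $a\in D_\alpha$ is \emph{attached} to its source $s(a)$ on the side $\sigma_\alpha$, and to its target $t(a)$ on the side $\rho_\alpha$.

\begin{defn}
We call $D$ a \emph{diagram} if at most one edge is attached to each node on each side. Its components are then lines (quivers of type $A$) and cycles. It is \emph{reduced} if its cycles are bands, in particular not proper powers, and no two of them are isomorphic over $Q$.
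\end{defn}

Choose a vector space $V_x$ for each node and an isomorphism $\varphi_a\colon V_{s(a)}\to V_{t(a)}$ for each edge. This defines a representation $L=L(D,\varphi)$ of $Q$ by
$$L_i=\bigoplus_{x\in D_i}V_x,\qquad L_\alpha=\sum_{a\in D_\alpha}\varphi_a .$$
Its isomorphism class depends only on the dimensions of the $V_x$ and on the conjugacy classes of the monodromies around the cycles. We write $L(D)$ if all $V_x=k$ and all $\varphi_a=1$. The nodes then form a basis of $L(D)$.

By the classification in \cite[\S3]{BR}, every finite-dimensional $A$-module is isomorphic to some $L(D,\varphi)$, where $D$ is reduced and $V_x=k$, $\varphi_a=1$ on the lines. Direct sums of string modules correspond to diagrams without cycles.

Put $\Lambda=\Z[q^{\pm1},(q^j-1)^{-1}:j\geq1]$. We shall use the following standard fact.

\begin{lem}\label{integer}
An element of $\Lambda$ that takes integer values at infinitely many prime powers belongs to $\Z[q]$.
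\end{lem}
\begin{proof}
The element has a monic denominator $g$, so it equals $h+r/g$ with $h,r\in\Z[q]$ and $\deg r<\deg g$. The values of $r/g$ at the given prime powers are integers tending to $0$. Hence $r=0$.
\end{proof}

\subsection{The string algebra of a marked surface}\label{surface}
Let $\tau_1,\dots,\tau_n$ be the internal arcs of $\G$. They are the vertices of $Q_\G$, whose arrows are the angles between internal arcs in the triangles. The algebra $J(Q_\G,W_\G)$ is a string algebra, and its relations are the paths of length two inside a triangle \cite{ABCP}. We can therefore take the two triangles containing $\tau_i$ as the sides of $i$.

Let $\g$ be a curve that crosses $\G$ minimally, in $d\geq1$ points. Its string $w(\G,\g)$ is a line whose nodes $1,\dots,d$ are the crossings, and $M(\G,\g)=L(w(\G,\g))$. Let $S_\G(\g)$ be the set of subsets $I\subseteq\{1,\dots,d\}$ such that $s(a)\in I$ implies $t(a)\in I$ for every edge $a$. The dimension vector of $I$ counts its nodes over each arc, and $\mu_\be(\G,\g)$ is the number of $I\in S_\G(\g)$ of dimension vector $\be$.

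We need two results of Br\"ustle and Zhang. First, recording which crossed arcs are $\g$-oriented gives a bijection from the complete $(\G,\g)$-paths to $S_\G(\g)$ \cite[\S4.3]{BZ}. Second, formula \eqref{BZ} holds \cite[Theorem 1]{BZ}. In that formula $B_\G$ is the signed adjacency matrix, $X^{\mathbf v}=\prod x_i^{v_i}$ and $Y^\be=\prod y_i^{e_i}$. The index is $\Ind_\G(\g)=[I_1]-[I_0]$, where $0\to M(\G,\g)\to I_0\to I_1$ is a minimal injective presentation.

\section{A $q$-analogue of Schiffler's expansion formula}

\subsection{Taut orderings}
Let $D$ be a diagram. The \emph{level} of a node $x$ on a side $\sigma$ is $0$ if an edge enters $x$ on that side, $2$ if an edge leaves $x$ on that side, and $1$ if no edge is attached there.

The fibre product $D\times_QD$ is again a diagram. Its nodes are the pairs $(x,y)$ over a common vertex, and its edges are the pairs $(a,b)$ over a common arrow. The diagonal is a union of components, and we call the other components \emph{overlaps}. For a curve, an overlap is a maximal stretch along which two portions of the curve run parallel.

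\begin{defn}
An \emph{ordering} of $D$ consists of a total order $<_\sigma$ on $D_i$ for each side $\sigma$ of each vertex $i$, such that
\begin{itemize}
\item[(O1)] nodes of smaller level on $\sigma$ are smaller for $<_\sigma$;
\item[(O2)] for $a,b\in D_\alpha$, we have $s(b)<_{\sigma_\alpha}s(a)$ if and only if $t(b)<_{\rho_\alpha}t(a)$.
\end{itemize}
In the situation of (O2) we write $b<a$. A node $(x,y)$ of an overlap, lying over $i$, is an \emph{inversion} if $<_{i^+}$ and $<_{i^-}$ disagree on $\{x,y\}$. The ordering is \emph{taut} if every overlap is a line containing at most one inversion.
\end{defn}

For a node $x$ and a side $\sigma$ of its vertex, define an infinite sequence $f(x,\sigma)$ as follows. If $x$ has level $1$ on $\sigma$, it is $(1,1,\dots)$. Otherwise the edge attached there leads to a node $x'$, to which it is attached on a side $\sigma'$. Then $f(x,\sigma)$ is the level of $x$ on $\sigma$, followed by $f(x',\overline{\sigma'})$. The side $\sigma$ and the sequence $f(x,\sigma)$ determine the walk in $Q$ obtained by leaving $x$ through $\sigma$.

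\begin{lem}\label{taut}
Every reduced diagram has a taut ordering.
\end{lem}
\begin{proof}
A component of $D$ has no non-trivial automorphism over $Q$. Rotations are excluded because bands are not proper powers. A reflection would either reverse an edge or exchange two edges attached to a node on different sides, and both are impossible.

Suppose that distinct nodes $x,y\in D_i$ have the same sequences on both sides. Then an isomorphism over $Q$ between their components takes $x$ to $y$; for cycles this again uses that bands are not proper powers. So $x$ and $y$ lie on different components, and these are lines because $D$ is reduced. A cyclic overlap would give such a pair of nodes lying on cycles. Hence all overlaps are lines.

Number the lines of $D$. To $a\in D_\alpha$ assign the key $(f_1,f'_1,f_2,f'_2,\dots)$, where $f=f(s(a),\overline{\sigma_\alpha})$ and $f'=f(t(a),\overline{\rho_\alpha})$. To a node $x$ of level $1$ on $\sigma$ assign the key $f(x,\bar\sigma)$. Order each $D_\alpha$, and the nodes of level $1$ on each side, lexicographically by key. Ties occur only between different lines, and we break them by the numbering. Conditions (O1) and (O2) now determine an ordering.

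Consider an overlap with nodes $z_1,\dots,z_\ell$. It has $\ell+1$ positions: the free side of $z_1$, the $\ell-1$ edges, and the free side of $z_\ell$. Number them $0,\dots,\ell$, and let $\epsilon_j=\pm$ record which of the two coordinates is larger at position $j$. Then $z_j$ is an inversion exactly when $\epsilon_{j-1}\ne\epsilon_j$.

On a free side the two levels are either both $1$ or different, since otherwise the overlap would continue. Say that the end \emph{splits} if they differ. Read the two sequences from position $j$ towards position $0$. If that end splits, they first differ in their $j$-th terms, with sign $\epsilon_0$. Otherwise they coincide. The same holds towards position $\ell$, with the $(\ell-j)$-th terms and the sign $\epsilon_\ell$.

If both ends split, it follows that $\epsilon_j=\epsilon_0$ for $j<\ell/2$, that $\epsilon_j=\epsilon_\ell$ for $j>\ell/2$, and that $\epsilon_{\ell/2}\in\{\epsilon_0,\epsilon_\ell\}$ for even $\ell$. If exactly one end splits, all $\epsilon_j$ equal the sign at that end. If neither splits, all $\epsilon_j$ are given by the numbering of the lines. In each case the sign changes at most once.
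\end{proof}

\subsection{Local weights}
Let $B$ be a finite set with two total orders $<_+$ and $<_-$. We define $R(I,J)\in\Z[q^{\pm1}]$ for $I,J\subseteq B$. Start with
$$R(I,J)=\delta_{I,J}\,q^{\inv(I)},\qquad \inv(I)=\#\{(x,y): x\in I,\ y\notin I,\ y<_+x\}.$$
Pass from $<_+$ to $<_-$ by exchanging neighbours, each pair at most once. When neighbours $y<x$ are exchanged, take each $J$ with $x\in J$ and $y\notin J$, put $J^*=(J\setminus\{x\})\cup\{y\}$, and make the replacement
\begin{equation}\label{rec}
\bigl(R(I,J),\,R(I,J^*)\bigr)\longmapsto\bigl(q^{-1}R(I,J),\ R(I,J^*)+(1-q^{-1})R(I,J)\bigr).
\end{equation}
The other values are unchanged. At $q=1$ the final result is $\delta_{I,J}$.

For a subspace $N\subseteq k^B$, let $\ld_\pm N\subseteq B$ be its \emph{leading set}. It consists of the $<_\pm$-largest elements of the supports of the non-zero vectors of $N$, and has $\dim N$ elements. The next lemma is a case of Deodhar's argument \cite{D}.

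\begin{lem}\label{R}
The number of subspaces $N\subseteq\F_q^B$ with $\ld_+N=I$ and $\ld_-N=J$ is $R(I,J)$. In particular $R(I,J)$ does not depend on the chosen exchanges.
\end{lem}
\begin{proof}
If the two orders agree, we are counting a Schubert cell. Consider a step that exchanges neighbours $y<x$ of the current order $<$. We have $y<_+x$, as the pair has not been exchanged before. A subspace $N$ induces a subspace $\bar N$ of the subquotient $\langle x,y\rangle$ of the flag defined by $<$.

The leading set of $N$ for $<$ contains $x$ but not $y$ exactly when $\bar N=\langle x+cy\rangle$ for some $c$. The exchange replaces $x$ by $y$ in the leading set if $c\neq0$, and changes nothing in all other cases. The automorphism $x\mapsto x+ty$ preserves the flags of both $<_+$ and $<$, and adds $t$ to $c$. So $c$ is equidistributed among the subspaces with given leading sets for $<_+$ and $<$. This gives \eqref{rec}.
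\end{proof}

\subsection{Broken $(\G,\g)$-paths}
Let $D$ be a diagram with an ordering. Write $R_i$ for the function $R$ of the set $D_i$ with the orders $<_{i^+}$ and $<_{i^-}$.

\begin{defn}
A \emph{state} of $D$ of dimension vector $\be$ is a family $I=(I_\sigma)$ of subsets $I_{i^+},I_{i^-}\subseteq D_i$ of size $e_i$ such that
$$s(a)\in I_{\sigma_\alpha}\ \Longrightarrow\ t(a)\in I_{\rho_\alpha}\qquad\text{for all }\alpha\text{ and all }a\in D_\alpha .$$
Let $n(I)$ be the number of pairs of edges $b<a$, over a common arrow $\alpha$, with $s(a)\in I_{\sigma_\alpha}$ and $t(b)\notin I_{\rho_\alpha}$. We put
$$\wt(I)=q^{-n(I)}\prod_iR_i(I_{i^+},I_{i^-}),\qquad P_\be(D;q)=\sum_I\wt(I),$$
where the sum runs over the states of dimension vector $\be$.
\end{defn}

\begin{defn}\label{def-E}
Choose a taut ordering of $w(\G,\g)$. A \emph{broken $(\G,\g)$-path} is a state of $w(\G,\g)$, and
$$E^\G_\g(q)=\sum_\be P_\be(w(\G,\g);q)\,X^{\Ind_\G(\g)+B_\G\be}\,Y^\be .$$
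\end{defn}

The set $I_\sigma$ lists the crossings at which the arc is $\g$-oriented when seen from the triangle $\sigma$. The states with $I_{i^+}=I_{i^-}$ for all $i$ are the elements of $S_\G(\g)$, that is, the complete $(\G,\g)$-paths. At $q=1$ they have weight $1$, and all other states have weight $0$. So \eqref{BZ} gives
\begin{equation}\label{q=1}
P_\be(w(\G,\g);1)=\mu_\be(\G,\g),\qquad E^\G_\g(1)=E^\G_\g .
\end{equation}

\begin{example}\label{ex}
The curve on the annulus considered in \cite[\S4.2]{BZ} has the string
$$\tau_2\longrightarrow\tau_3\overset{\alpha}{\longrightarrow}\tau_1\overset{\beta}{\longleftarrow}\tau_3\overset{\alpha}{\longrightarrow}\tau_1\overset{\beta}{\longleftarrow}\tau_3,$$
with nodes $1,\dots,6$. Let $+$ denote the triangle containing $\alpha$ and $-$ the triangle containing $\beta$. A taut ordering is
$$6<_+2<_+4,\qquad 2<_-6<_-4,\qquad 3<_+5,\qquad 5<_-3 .$$
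For $\be=(1,0,1)$, three broken paths have non-zero weight. Two are the complete paths $\{2,3\}$ and $\{5,6\}$, of weight $1$. The third has $I_{3^+}=I_{3^-}=\{4\}$, $I_{1^+}=\{5\}$ and $I_{1^-}=\{3\}$, and its weight is $q^{-2}\cdot q^2\cdot(q-1)$. Thus $P_\be=q+1$.
\end{example}

\section{A module-theoretic interpretation of the $q$-analogue}

From now on $k=\F_q$ unless we say otherwise.

\subsection{Triangular perturbations}
Let $D$ be a diagram with an ordering, and let $L=L(D,\varphi)$. For an arrow $\alpha\colon i\to j$ put
$$\fa_\alpha=\bigoplus_{a,b\in D_\alpha,\ b<a}\Hom(V_{s(a)},V_{t(b)})\ \subseteq\ \Hom(L_i,L_j),$$
and let $\fa=\bigoplus_\alpha\fa_\alpha$. For $u\in\fa$, let $L+u$ be the representation with spaces $L_i$ and maps $L_\alpha+u_\alpha$. Put also
$$\fd_i=\bigoplus_{y<_{i^+}x\text{ and }y<_{i^-}x}\Hom(V_x,V_y)\ \subseteq\ \End(L_i).$$
The algebra $\fd=\bigoplus_i\fd_i$ is nilpotent, so $U=1+\fd$ is a subgroup of $\prod_i\GL(L_i)$. It preserves the flags defined by the two orders at each vertex.

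\begin{lem}\label{rigid}
If the ordering is taut, then $L+\fa$ is a single $U$-orbit. In particular $L+u\cong L$ for all $u\in\fa$.
\end{lem}
\begin{proof}
Let $\alpha\colon i\to j$. By (O1) and (O2), a node below $t(b)$ on the side $\rho_\alpha$ is $t(b')$ for some $b'<b$. Likewise a node above $s(a)$ on the side $\sigma_\alpha$ is $s(a')$ for some $a'>a$. Hence composing $L_\alpha$, or an element of $\fa_\alpha$, with an element of $\fd_j$ or $\fd_i$ gives an element of $\fa_\alpha$. So $U$ acts on $L+\fa$, and we have a linear map
$$\delta\colon\fd\longrightarrow\fa,\qquad \delta(\phi)_\alpha=\phi_jL_\alpha-L_\alpha\phi_i .$$
The stabilizer of $L$ in $U$ is $1+\ker\delta$, so the orbit of $L$ has $|\delta(\fd)|$ elements. It remains to show that $\delta$ is onto.

Call an edge $\eta=(a,b)$ of an overlap \emph{descending} if $b<a$, and put $H_\eta=\Hom(V_{s(a)},V_{t(b)})$. Call a node $z=(x,y)$ descending if $y<x$ on both sides, and put $H_z=\Hom(V_x,V_y)$. Then $\fa=\bigoplus H_\eta$ and $\fd=\bigoplus H_z$, the sums being over descending edges and nodes. Every edge $\eta$ at a descending node $z$ is descending. The map $\delta$ sends $H_z$ into the sum of these at most two spaces $H_\eta$. Each component $H_z\to H_\eta$ is, up to sign, composition with some $\varphi_a$, so it is bijective.

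Let $\eta_0$ be a descending edge. Its overlap is a line with at most one inversion. So we can walk from $\eta_0$ to an end of the line, along $\eta_0,z_1,\eta_1,\dots,\eta_{r-1},z_r$, without meeting an inversion. An endpoint of a descending edge is either descending or an inversion, so all these nodes and edges are descending. Now $\delta(H_{z_r})=H_{\eta_{r-1}}$. For $l<r$, the space $\delta(H_{z_l})$ lies in $H_{\eta_{l-1}}\oplus H_{\eta_l}$ and projects onto $H_{\eta_{l-1}}$. Descending induction on $l$ gives $H_{\eta_0}\subseteq\delta(\fd)$.
\end{proof}

\subsection{Averaging}
In this subsection the ordering need not be taut. Let $N=(N_i)$ be any family of subspaces $N_i\subseteq L_i$. For a side $\sigma$ of $i$ and $x\in D_i$, let $\gr^\sigma_xN$ be the projection to $V_x$ of $N_i\cap\bigoplus_{y\leq_\sigma x}V_y$.

For $\alpha\colon i\to j$, let $p_\alpha(N)$ be the proportion of $u_\alpha\in\fa_\alpha$ with $(L_\alpha+u_\alpha)N_i\subseteq N_j$. Then $p(N)=\prod_\alpha p_\alpha(N)$ is the proportion of $u\in\fa$ for which $N$ is a subrepresentation of $L+u$.

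\begin{lem}\label{prob}
We have $p_\alpha(N)=0$ unless
$$\varphi_a\bigl(\gr^{\sigma_\alpha}_{s(a)}N\bigr)\subseteq\gr^{\rho_\alpha}_{t(a)}N\qquad\text{for all }a\in D_\alpha .$$
In that case $p_\alpha(N)=q^{-n_\alpha}$, where
$$n_\alpha=\sum_{a,b\in D_\alpha,\ b<a}\dim\gr^{\sigma_\alpha}_{s(a)}N\cdot\codim\gr^{\rho_\alpha}_{t(b)}N .$$
\end{lem}
\begin{proof}
Let $W$ be the projection of $N_i$ to $V=\bigoplus_{a\in D_\alpha}V_{s(a)}$, and let $W'$ be the intersection of $N_j$ with $V'=\bigoplus_{a\in D_\alpha}V_{t(a)}$. The condition on $u_\alpha$ is $(L_\alpha+u_\alpha)W\subseteq W'$. By (O1), the graded pieces of $W$ and $W'$ are $W_a=\gr^{\sigma_\alpha}_{s(a)}N$ and $W'_a=\gr^{\rho_\alpha}_{t(a)}N$.

Lifting each $W_a$ to $W$ gives a block unitriangular automorphism of $V$ that takes $\bigoplus W_a$ to $W$, and similarly for $W'$. Composition with such automorphisms permutes $L_\alpha+\fa_\alpha$. So we may assume $W=\bigoplus W_a$ and $W'=\bigoplus W'_a$. The condition now says that $\varphi_aW_a\subseteq W'_a$ for all $a$, and that for $b<a$ the corresponding block of $u_\alpha$ maps $W_a$ into $W'_b$. The latter amounts to $n_\alpha$ independent linear equations.
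\end{proof}

For $L=L(D)$, write $\ld N=(\ld_\sigma N_i)_\sigma$ for the family of leading sets. A node $x$ belongs to $\ld_\sigma N_i$ exactly when $\gr^\sigma_xN\neq0$.

\begin{cor}\label{average}
Let $L=L(D)$. For every $u\in\fa$ and every subrepresentation $N$ of $L+u$, the family $\ld N$ is a state. For a state $I$, the number of subrepresentations $N$ of $L+u$ with $\ld N=I$ has average $\wt(I)$ as $u$ runs through $\fa$.
\end{cor}
\begin{proof}
By Lemma \ref{prob}, $p(N)=0$ unless $\ld N$ is a state $I$, and then $p(N)=q^{-n(I)}$. By Lemma \ref{R} there are $\prod_iR_i(I_{i^+},I_{i^-})$ families with $\ld N=I$. The average is the sum of $p(N)$ over these families.
\end{proof}

\subsection{The expansion formula}

\begin{thm}\label{count}
Let $L=L(D)$ be a direct sum of string modules, and choose a taut ordering of $D$. For each state $I$, the number of submodules $N\subseteq L$ with $\ld N=I$ is $\wt(I)$. Hence $\wt(I)\in\Z[q]$, and
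$$|\Gr_\be(L)(\F_q)|=P_\be(D;q).$$
In particular $P_\be(D;q)$ is independent of the taut ordering.
\end{thm}
\begin{proof}
The group $U$ preserves leading sets. By Lemma \ref{rigid}, the number of subrepresentations of $L+u$ with $\ld N=I$ is therefore independent of $u$. So it equals its average, which is $\wt(I)$ by Corollary \ref{average}. Lemma \ref{integer} gives $\wt(I)\in\Z[q]$, and summing over $I$ gives the formula.
\end{proof}

Theorem \ref{A} follows by taking $D=w(\G,\g)$ and using \eqref{q=1}.

\begin{example}
In Example \ref{ex}, let $v_1,\dots,v_6$ be the basis given by the nodes. The submodules of dimension vector $(1,0,1)$ are spanned by $s^2v_2+st\,v_4+t^2v_6$ and $s\,v_3+t\,v_5$, with $(s:t)\in\mathbb P^1$. The two complete paths give the points with $st=0$, and the third path gives the other $q-1$ points.
\end{example}

For some curves the broken paths can be regrouped so that each complete path carries a single power of $q$. Suppose that $\g$ crosses each arc always in the same direction, and name the sides so that it passes from $i^-$ to $i^+$. Order the nodes over $i$ lexicographically by $f(x,i^+)$, and call this order $\prec$. It is total, because distinct nodes lie at different distances from the node $d$.

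For $I\in S_\G(\g)$, call a node $x$ \emph{forced} if there is an edge $x-1\to x$ with $x-1\in I$, or an edge $x\to x-1$ with $x-1\notin I$. Let $d(I)$ be the number of pairs $y\prec x$ of unforced nodes over a common arc with $x\in I$ and $y\notin I$.

\begin{prop}\label{positive}
If $\g$ crosses each arc of $\G$ always in the same direction, then
$$P_\be(w(\G,\g);q)=\sum_I q^{d(I)},$$
where $I$ runs over the elements of $S_\G(\g)$ of dimension vector $\be$.
\end{prop}
\begin{proof}
Let $D=w(\G,\g)$. Take $\prec$ as $<_{i^+}$, and let $<_{i^-}$ compare first by level and then by $\prec$. The edge between $x$ and $x+1$ is attached to $x$ on a $+$ side and to $x+1$ on a $-$ side. If this edge and the edge between $y$ and $y+1$ lie over the same arrow, then $x\prec y$ is equivalent to $x+1\prec y+1$. So (O2) holds. An inversion has no edge on its $-$ side, and each overlap has only one such node. Hence the ordering is taut.

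Fix a set $I$ of nodes and put $I_i=I\cap D_i$. As in Theorem \ref{count}, the number of submodules with $\ld_{i^+}N_i=I_i$ for all $i$ is the sum of $p(N)$ over all families with this property. Each arrow used by $\g$ has one end on a $+$ side and one on a $-$ side. By Lemma \ref{prob}, $p_\alpha(N)$ is unchanged if the subspace at the $+$ end is replaced by the coordinate subspace given by $I$. So the sum factors over the vertices.

The factor at $i$ is the average over $u$ of the number of $N_i$ with $\ld_{i^+}N_i=I_i$ and $W\subseteq N_i\subseteq W'$. Here $W$ is the image of a coordinate subspace under the perturbed arrow entering through $i^-$, and $W'$ is the preimage of a coordinate subspace under the perturbed arrow leaving through $i^-$. If $\g$ uses no such arrow, then $W=0$ or $W'=L_i$ respectively. We have $W\subseteq W'$, and for every $u$ their leading sets for $\prec$ are
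\begin{align*}
J&=\{x\in D_i: \text{there is an edge }x-1\to x\text{ with }x-1\in I\},\\
J'&=D_i\setminus\{x: \text{there is an edge }x\to x-1\text{ with }x-1\notin I\}.
\end{align*}
No such $N_i$ exists unless $J\subseteq I_i\subseteq J'$. These inclusions hold for all $i$ exactly when $I\in S_\G(\g)$. In that case the spaces $N_i/W$ form a Schubert cell in $W'/W$, whose dimension is the number of pairs $y\prec x$ with $x\in I_i\setminus J$ and $y\in J'\setminus I_i$. The product over $i$ is $q^{d(I)}$.
\end{proof}

\begin{rem}
For general curves we do not know whether $P_\be$ has non-negative coefficients, or whether $\Gr_\be(M(\G,\g))$ is paved by affine spaces.
\end{rem}

\section{Band modules}

\subsection{Cables}
Let $D$ be a reduced diagram with a taut ordering and with cycles numbered $c=1,\dots,r$. For each cycle fix an edge $a_c$ and an integer $m_c\geq1$. For $g=(g_c)\in\prod_c\GL_{m_c}(k)$, let $L(g)=L(D,\varphi)$, where $V_x=k^{m_c}$ on the $c$-th cycle, $V_x=k$ on the lines, $\varphi_{a_c}=g_c$, and all other $\varphi_a$ are identities. Every finite-dimensional $A$-module has this form.

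For $0\leq j\leq m/2$, let $w_j$ be the permutation $(1\,2)(3\,4)\cdots(2j-1\ \,2j)$ of $\{1,\dots,m\}$. Given $\bj=(j_c)$ with $0\le j_c\leq m_c/2$, we define the \emph{cable} $D^\bj$. The lines of $D$ are unchanged. Each node $x$ of the $c$-th cycle is replaced by nodes $(x,1),\dots,(x,m_c)$. Each edge $a$ of that cycle is replaced by edges
$$(a,l)\colon(s(a),l)\longrightarrow(t(a),l),$$
except that $(a_c,l)$ ends at $(t(a_c),w_{j_c}(l))$.

On each side, order the nodes of $D^\bj$ first by the underlying node of $D$ and then by the number $l$ of the edge attached on that side. This is an ordering, in general not a taut one, and it defines $P_\be(D^\bj;q)\in\Z[q^{\pm1}]$.

For $g\in\GL_m(k)$, let $\pi_l(g)$ be the number of $g$-invariant subspaces of dimension $l$, and put $\pi(g;z)=\sum_l\pi_l(g)z^l$. We have $\pi_l=\pi_{m-l}$, since $g$ is conjugate to its transpose. Put
$$\beta_j(z)=(1+z)^{m-2j}\bigl(1+(1-q^{-1})z+z^2\bigr)^j,\qquad 0\leq j\leq m/2 .$$
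The polynomials $z^j(1+z)^{m-2j}$ form a basis of the polynomials with this symmetry. Since $1+(1-q^{-1})z+z^2=(1+z)^2-(1+q^{-1})z$, the $\beta_j$ also form a basis over $\Lambda$. Define $\kappa_j(g)$ by
$$\pi(g;z)=\sum_j\kappa_j(g)\,\beta_j(z).$$

\begin{lem}\label{test}
As $v$ runs through the upper unitriangular matrices in $\GL_m(k)$, the average of $\kappa_{j'}(w_jv)$ is $\delta_{j,j'}$.
\end{lem}
\begin{proof}
We show that the average of $\pi(w_jv;z)$ is $\beta_j(z)$. Let $<_+$ be the usual order of $\{1,\dots,m\}$, and let $<_-$ be obtained from it by the $j$ exchanges in $w_j$. A subspace $W$ is $w_jv$-invariant exactly when $vW=w_jW$. If $\ld_+W=I$, then $vW$ is equidistributed among the $q^{\inv(I)}$ subspaces with this leading set. The subspace $w_jW$ is one of them exactly when $\ld_-W=w_jI$. By Lemma \ref{R} the average is
$$\sum_Iz^{|I|}q^{-\inv(I)}R(I,w_jI).$$
By \eqref{rec} this sum factors. A fixed point of $w_j$ contributes $1+z$. An exchanged pair contributes $1$ if it is disjoint from $I$, and $z^2$ if it lies in $I$. It contributes $(1-q^{-1})z$ if only its larger element is in $I$, and $0$ if only its smaller element is. The product is $\beta_j(z)$.
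\end{proof}

\subsection{The counting formula}

\begin{thm}\label{band}
For all $g$ and $\be$,
$$|\Gr_\be(L(g))(\F_q)|=\sum_\bj P_\be(D^\bj;q)\prod_{c=1}^r\kappa_{j_c}(g_c).$$
\end{thm}
\begin{proof}
Let $\Phi(g)$ be the left-hand side. It is a class function on $\prod_c\GL_{m_c}(k)$. By Lemma \ref{rigid} it equals $\sum_Np(N)$, summed over all families of subspaces of dimension vector $\be$. By Lemma \ref{prob} it is therefore a linear combination of characteristic functions of sets
$$\{g: g_cW_c\subseteq W'_c\text{ for all }c\},$$
with subspaces $W_c,W_c'\subseteq k^{m_c}$. These functions are matrix coefficients of $\bigotimes_c\Pi_{m_c}$, where $\Pi_m$ is the complex permutation representation of $\GL_m(k)$ on all subspaces of $k^m$. Average over conjugation and apply Schur's lemma. It follows that $\Phi$ is a linear combination of the characters of the irreducible constituents of $\bigotimes_c\Pi_{m_c}$.

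The constituents of $\Pi_m$ are classical. For $l,l'\leq m/2$ there are $\min(l,l')+1$ orbits on pairs of subspaces of dimensions $l$ and $l'$, so this number is the scalar product of the permutation characters $\pi_l$ and $\pi_{l'}$. Hence the differences $\pi_l-\pi_{l-1}$ for $0\le l\le m/2$, with $\pi_{-1}=0$, are orthonormal, and they are the irreducible characters occurring in $\Pi_m$. They span the same space as the $\kappa_j$. So there are constants $b_\bj$ with
$$\Phi(g)=\sum_\bj b_\bj\prod_c\kappa_{j_c}(g_c).$$
By Lemma \ref{test}, $b_\bj$ is the average of $\Phi((w_{j_c}v_c)_c)$ over unitriangular matrices $v_c$.

Now consider the perturbations $L(D^\bj)+u$ of the cable. Split $u$ into its entries between copies of one edge of $D$ and its remaining entries. This writes $L(D^\bj)+u=L(D,\varphi)+u'$, where $u'$ belongs to the space $\fa$ of $L(D,\varphi)$. On the cycles we have $\varphi_a=v_a$ for $a\neq a_c$ and $\varphi_{a_c}=w_{j_c}v_{a_c}$. As $u$ varies, the $v_a$ are independent and uniformly distributed unitriangular matrices.

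The ordering of $D$ is taut, so $L(D^\bj)+u\cong L(D,\varphi)$ by Lemma \ref{rigid}. The monodromy around the $c$-th cycle, in the direction of $a_c$, is conjugate to $w_{j_c}v_c$. Here $v_c$ is the product of $v_{a_c}$ with the other $v_a^{\pm1}$ of that cycle, so the $v_c$ are again independent and uniformly distributed. Thus $b_\bj$ is the average of $|\Gr_\be(L(D^\bj)+u)(\F_q)|$. This is $P_\be(D^\bj;q)$ by Corollary \ref{average}.
\end{proof}

\begin{example}
Suppose that there is one cycle and that $g$ is a Jordan block of size $2$. Then $\pi(g;z)=1+z+z^2=(\beta_0+q\beta_1)/(1+q)$, so
$$|\Gr_\be(L(g))(\F_q)|=\frac{P_\be(D^{0};q)+q\,P_\be(D^{1};q)}{1+q}.$$
\end{example}

\begin{proof}[Proof of Theorem \ref{B}]
Consider a finite module of type $\lambda$ over a discrete valuation ring whose residue field has $t$ elements. The number of its submodules of a given length is a sum of classical Hall polynomials, so it is an integer polynomial in $t$ depending only on $\lambda$ and the length \cite[II.4]{Mac}. By primary decomposition, $\pi_l(g)$ is given by an element of $\Z[q]$ depending only on $l$ and the type of $g$.

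For fixed types, the formula of Theorem \ref{band} is therefore an element $P\in\Lambda$. Each type occurs over all sufficiently large finite fields, so $P\in\Z[q]$ by Lemma \ref{integer}.

For the last statement we use Katz's theorem \cite[Theorem 6.1.2]{K}. Suppose that a complex variety has a model over a finitely generated ring $\mathcal R\subset\mathbb C$, and that its fibre along every homomorphism $\mathcal R\to\F_q$ has $P(q)$ points. The theorem says that its Hodge--Deligne polynomial is then $P(uv)$, so that its Euler characteristic is $P(1)$.

Given a complex module $L(g)$, put the $g_c$ in Jordan form. Let $\mathcal R$ be generated by the eigenvalues, their inverses, and the inverses of their non-zero differences. Every homomorphism $\mathcal R\to\F_q$ preserves the types of the $g_c$, so Katz's theorem applies.
\end{proof}

For instance, no smooth complex projective curve of positive genus is a quiver Grassmannian over a string algebra.

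\section{Hall polynomials}

\subsection{Flags and frames}
Flags are complete unless called partial. Two flags $F,G$ in a vector space have a relative position $\pos(F,G)$, which is a permutation, and the general linear group is transitive on the pairs in a given position. Given $F$ and $H$, the number of flags $G$ with prescribed $\pos(F,G)$ and $\pos(G,H)$ is a structure constant of the Iwahori--Hecke algebra. It is an integer polynomial in $q$ that depends only on these two positions and on $\pos(F,H)$ \cite{I}.

Let $\psi\colon V\to V'$ be linear, and let $F$ and $F'$ be flags in $V$ and $V'$. We write $\pos(\psi;F,F')$ for the array of numbers $\dim(F_l\cap\psi^{-1}F'_{l'})$. By Gaussian elimination, the maps in a given position form one orbit under the stabilizers of $F$ and $F'$. In bases adapted to the flags, this orbit contains exactly one partial permutation matrix.

We call a count \emph{generic} if it is given, for all finite fields, by one element of $\Lambda$. The order of $\GL_m(\F_q)$, the number of flags, and the number of pairs of flags in a given position are units of $\Lambda$.

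\begin{lem}\label{local}
\begin{itemize}
\item[(1)] The number of quadruples of flags in $\F_q^m$ with prescribed positions for the four cyclically consecutive pairs is generic.
\item[(2)] Let $F,G$ be flags in $V$ and $F',G'$ flags in $V'$. The number of maps $\psi$ with prescribed $\pos(\psi;F,F')$ and $\pos(\psi;G,G')$ is generic. It depends only on these two positions, $\pos(F,G)$ and $\pos(F',G')$.
\end{itemize}
\end{lem}
\begin{proof}
(1) Sum over the position of the first and third flags. Each term is a number of pairs of flags times two structure constants.

(2) The last assertion follows from transitivity. The number of quadruples $(F,G,F',G')$ with given $\pos(F,G)$ and $\pos(F',G')$ is a unit of $\Lambda$. So it suffices to count the quintuples $(\psi,F,F',G,G')$.

First choose $\psi$ of the prescribed rank. Then choose $F'$ in the prescribed position relative to the image of $\psi$, and $F$ in the prescribed position relative to the partial flag $\psi^{-1}F'$. The two flags range over unions of Schubert cells, so the number of triples $(\psi,F,F')$ is generic.

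Given such a triple, refine $\psi^{-1}F'$ to a flag $H$, using the flags that $F$ induces on its subquotients. Then $\pos(F,H)$ is determined by $\pos(\psi;F,F')$, and $\pos(\psi;G,F')$ is determined by $\pos(G,H)$. Hence the number of $G$ with given $\pos(F,G)$ and given $\pos(\psi;G,F')$ is a sum of structure constants, and depends only on the positions involved. The same argument, applied to the transpose of $\psi$, counts the flags $G'$ for a given triple $(\psi,G,F')$. Summing over $\pos(\psi;G,F')$ finishes the proof.
\end{proof}

Let $L=L(D)$ be a direct sum of string modules, with a taut ordering of $D$. The ordering defines a coordinate flag in $L_i$ for each side of $i$.

\begin{defn}
Let $K$ be a representation of $Q$ with the same dimension vector as $L$. A \emph{$D$-frame} of $K$ is a family of flags $F_{i^+},F_{i^-}$ in the spaces $K_i$ such that all the positions
$$\pos(F_{i^+},F_{i^-}),\qquad \pos(K_\alpha;F_{\sigma_\alpha},F_{\rho_\alpha})$$
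are the same as for $L$ with its coordinate flags.
\end{defn}

\begin{lem}\label{frame}
The representation $K$ has a $D$-frame if and only if $K\cong L$. The number $f_D$ of $D$-frames of $L$ and the number $|\Aut L|$ are given by units of $\Lambda$.
\end{lem}
\begin{proof}
The coordinate flags are a frame of $L$. Conversely, let $K$ have a frame. By the conditions at the vertices, we can identify $K_i$ with $L_i$ so that both flags become the coordinate flags. By (O1) and (O2), the condition at $\alpha$ then says that $K_\alpha$ is given by an invertible triangular matrix indexed by $D_\alpha$. In other words $K=L(D,\varphi)+u$, with scalars $\varphi_a\in k^*$ and $u\in\fa$. Lemma \ref{rigid} gives $K\cong L(D,\varphi)$, and $L(D,\varphi)\cong L$ because $D$ has no cycles.

String modules are absolutely indecomposable, and two of them are isomorphic only if their strings agree up to inversion \cite{BR}. The number $h=\dim\End L$ does not depend on the field, since each equation for an endomorphism equates two matrix entries or sets one to zero. If $m_1,m_2,\dots$ are the multiplicities of the summands of $L$, then
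$$|\Aut L|=q^{h-\sum m_j^2}\prod_j|\GL_{m_j}(\F_q)|,$$
which is a unit of $\Lambda$.

Now count in two ways the pairs consisting of a representation on the spaces $L_i$ and a $D$-frame of it. Let $\nu_i$ be the number of pairs of flags in the position required at $i$, and let $\ell$ be the number of edges of $D$. We obtain
$$f_D\cdot\frac{\prod_i|\GL(L_i)|}{|\Aut L|}=(q-1)^{\ell}\,q^{\dim\fa}\prod_i\nu_i .$$
So $f_D$ is a unit as well.
\end{proof}

\subsection{Existence of Hall polynomials}

\begin{proof}[Proof of Theorem \ref{C}]
Write $L=L(D)$, $L'=L(D')$ and $L''=L(D'')$, and choose taut orderings. We may assume that the dimension vector of $L$ is the sum of those of $L'$ and $L''$. Let $\be$ be that of $L'$, and let $\mathcal H$ be the number of submodules to be counted.

Let $\mathcal T$ be the number of triples $(K,F,G)$ of the following kind. The first entry is a representation on the spaces $L_i$, and $F=(F_\sigma)$ is a $D$-frame of it. The family $G=(G_\sigma)$ consists of flags such that $G_{i^+}$ and $G_{i^-}$ have the same member $N_i$ of dimension $e_i$. We require that $N=(N_i)$ is a subrepresentation of $K$, and that $G$ induces a $D'$-frame of $N$ and a $D''$-frame of $K/N$. By Lemma \ref{frame},
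$$\mathcal T=\frac{\prod_i|\GL(L_i)|}{|\Aut L|}\;f_D\,f_{D'}\,f_{D''}\;\mathcal H .$$
The factor in front of $\mathcal H$ is a unit of $\Lambda$. By Lemma \ref{integer} it is enough to show that $\mathcal T$ is generic.

Each condition on $(K,F,G)$ concerns a single vertex or a single arrow. At a vertex $i$ they prescribe $\pos(F_{i^+},F_{i^-})$. They also prescribe $\pos(G_{i^+},G_{i^-})$, which must be the block sum of the permutations given by $D'$ and $D''$.

At an arrow $\alpha$ they prescribe $\pos(K_\alpha;F_{\sigma_\alpha},F_{\rho_\alpha})$. They also require the partial permutation matrix of $\pos(K_\alpha;G_{\sigma_\alpha},G_{\rho_\alpha})$ to be block upper triangular, with the diagonal blocks given by $D'$ and $D''$. The set of such matrices is finite and independent of the field.

Sort the triples by the family $v=(v_\sigma)$ of positions $v_\sigma=\pos(F_\sigma,G_\sigma)$. For fixed $v$, choose first the four flags at each vertex and then the map at each arrow. By Lemma \ref{local}(1), the number $A_i(v)$ of choices at $i$ is generic. By Lemma \ref{local}(2), the number $B_\alpha(v)$ of choices at $\alpha$ is generic and does not depend on the flags chosen. Hence
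$$\mathcal T=\sum_v\ \prod_iA_i(v)\prod_\alpha B_\alpha(v)$$
is generic.

A representation-finite string algebra has no bands, so all its modules are direct sums of string modules. This gives the last statement.
\end{proof}

\begin{thebibliography}{CEFR}

\bibitem[ABCP]{ABCP} I. Assem, T. Br\"ustle, G. Charbonneau-Jodoin and P.-G. Plamondon, \emph{Gentle algebras arising from surface triangulations}, Algebra Number Theory 4 (2010).

\bibitem[BZ]{BZ} T. Br\"ustle and J. Zhang, \emph{A module-theoretic interpretation of Schiffler's expansion formula}, arXiv:1105.5673.

\bibitem[BR]{BR} M. C. R. Butler and C. M. Ringel, \emph{Auslander--Reiten sequences with few middle terms and applications to string algebras}, Comm. Algebra 15 (1987), 145--179.

\bibitem[CS]{CS} \.I. \c{C}anak\c{c}{\i} and S. Schroll, \emph{Lattice bijections for string modules, snake graphs and the weak Bruhat order}, Adv. in Appl. Math. 126 (2021).

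\bibitem[CI]{CI} G. Cerulli Irelli, \emph{Quiver Grassmannians associated with string modules}, arXiv:0910.2592.

\bibitem[CEFR]{CEFR} G. Cerulli Irelli, F. Esposito, H. Franzen and M. Reineke, \emph{Cell decompositions and algebraicity of cohomology for quiver Grassmannians}, arXiv:1804.07736.

\bibitem[CY]{CY} H. Chen and D. Yang, \emph{On the Ringel--Hall algebra of the gentle one-cycle algebra $\Lambda(n-1,1,1)$}, arXiv:2402.03652.

\bibitem[CB]{CB} W. Crawley-Boevey, \emph{Maps between representations of zero-relation algebras}, J. Algebra 126 (1989).

\bibitem[D]{D} V. Deodhar, \emph{On some geometric aspects of Bruhat orderings I}, Invent. Math. 79 (1985).

\bibitem[GLS]{GLS} C. Geiss, D. Labardini-Fragoso and J. Schr\"oer, \emph{Schemes of modules over gentle algebras and laminations of surfaces}, Selecta Math. 28 (2022).

\bibitem[GLW]{GLW} C. Geiss, D. Labardini-Fragoso and J. Wilson, \emph{Bangle functions are the generic basis for cluster algebras from punctured surfaces with boundary}, arXiv:2310.03306.

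\bibitem[Ha]{Ha} F. Haiden, \emph{Legendrian skein algebras and Hall algebras}, arXiv:1908.10358.

\bibitem[Hu]{Hu} M. Huang, \emph{An expansion formula for quantum cluster algebras from unpunctured triangulated surfaces}, Selecta Math. 28 (2022).

\bibitem[Hub]{Hub} A. Hubery, \emph{Hall polynomials for affine quivers}, arXiv:math/0703178.

\bibitem[I]{I} N. Iwahori, \emph{On the structure of a Hecke ring of a Chevalley group over a finite field}, J. Fac. Sci. Univ. Tokyo Sect. I 10 (1964).

\bibitem[K]{K} N. M. Katz, appendix to T. Hausel and F. Rodriguez-Villegas, \emph{Mixed Hodge polynomials of character varieties}, Invent. Math. 174 (2008).

\bibitem[L]{L} O. Lorscheid, \emph{Schubert decompositions for quiver Grassmannians of tree modules}, arXiv:1309.3762.

\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Clarendon Press, Oxford, 1995.

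\bibitem[N]{N} A. R. Nasr-Isfahani, \emph{Hall polynomials for Nakayama algebras}, Algebr. Represent. Theory 15 (2012), 483--490.

\bibitem[Pa]{Pa} Y. Palu, \emph{Cluster characters for 2-Calabi--Yau triangulated categories}, Ann. Inst. Fourier 58 (2008).

\bibitem[P]{P} N. Poettering, \emph{Euler characteristic of quiver Grassmannians and Ringel--Hall algebras of string algebras}, arXiv:1002.3040 (published under the name N. Haupt).

\bibitem[Q]{Q} F. Qin, \emph{Quantum cluster variables via Serre polynomials}, J. Reine Angew. Math. 668 (2012).

\bibitem[Re]{Re} M. Reineke, \emph{Every projective variety is a quiver Grassmannian}, Algebr. Represent. Theory 16 (2013).

\bibitem[Ri]{Ri} C. M. Ringel, \emph{Hall algebras}, Banach Center Publ. 26, Part 1 (1990), 433--447.

\bibitem[S]{S} R. Schiffler, \emph{On cluster algebras arising from unpunctured surfaces II}, Adv. Math. 223 (2010).

\bibitem[ST]{ST} R. Schiffler and H. Thomas, \emph{On cluster algebras arising from unpunctured surfaces}, Int. Math. Res. Not. (2009).

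\bibitem[XY]{XY} F. Xu and Y. Yu, \emph{Quantum cluster variables via canonical submodules}, arXiv:2412.11628.

\bibitem[Y]{Y} Y. Yu, \emph{A module-theoretic interpretation of quantum expansion formula}, arXiv:2509.03909.

\end{thebibliography}

\end{document}
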